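\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Congruent Curvilinear Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sq}{\square}
\newcommand{\EM}{\tilde{E}_{\square}1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We classify side-to-side tilings of the sphere by congruent quadrilaterals whose sides are arbitrary simple arcs. This removes the assumption of straight sides from the classification by Cheung, Luk and Yan. Apart from one isohedral family, every such tiling comes from a straight tiling by bending the edges and keeping the vertices fixed. We determine which straight tilings can be bent, and in which ways.
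\end{abstract}

\tableofcontents

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons with straight sides are now understood. The triangular case goes back to Sommerville \cite{so} and was settled by Ueno and Agaoka \cite{ua}. Sakano and Akama \cite{sa} treated kites and rhombi. Cheung, Luk and Yan \cite{cly} classified all the quadrilateral tilings, and Liao, Qian, Wang and Xu \cite{lqwx1,lw,lqwx2} gave another treatment. For pentagons, see \cite{cly5} and the references there.

Much less is known when the sides may be curved. In this setting, edge-to-edge tilings are called {\em side-to-side}. Jin, Lu, Wang, Wu and Yan \cite{jlwwy} asked whether curved sides produce tilings essentially different from the straight ones, and showed that for triangles they do not. Sun and Yan \cite{sy} studied tilings of closed surfaces by ``most curvilinear'' polygons. For quadrilaterals, this is the special case of two different pairs of sides without any symmetry. We know of no earlier classification for curvilinear quadrilaterals.

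Our main result is this classification. The sides are arbitrary simple arcs, with no smoothness assumption. As in \cite{cly,jlwwy}, all vertices have degree $\ge 3$. The names of the straight tilings are those of \cite{cly}.

\begin{theorem*}
Side-to-side tilings of the sphere by congruent curvilinear quadrilaterals are the straight tilings and the following:
\begin{enumerate}
\item Platonic: Bendings of $P_6$, $Q_{\sq}P_4$, $Q_{\sq}P_6$, $Q_{\sq}P_{12}$, $C_{\sq}P_{12}$, $FQ_{\sq}P_8$.
\item Earth map: The isohedral family $\EM$, and bendings of $E_{\sq}1$, $FE_{\sq}1$.
\item Sporadic: Bendings of $S_{12\sq}1$, $S_{16\sq}1$, $S_{16\sq}3$, $FS_{16\sq}3$, $S_{16\sq}4$.
\end{enumerate}
Every straight tiling named above has a bending with a curved side. The other straight tilings $FQ_{\sq}P_6$, $E_{\sq}2$, $F_1E_{\sq}2$, $F_2E_{\sq}2$, $RE_{\sq}1$, $S_{16\sq}2$, $S_{36\sq}5$, $S_{36\sq}6$ have none.
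\end{theorem*}

A {\em bending} keeps the vertices of a straight tiling and the isometries between its tiles, and changes only the edges. The possible shapes of the sides are given in Table \ref{bendtable}, and for kites and rhombi in Sections \ref{kite} and \ref{which}. The tiles of $\EM$ are fundamental domains of dihedral rotation groups. This family contains the straight earth map tilings $E_{\sq}1$ and has the same combinatorial structure, but some of its members are not bendings.

The core of the paper is the following statement, whose proof does not use the straight classification.

\begin{theorem*}
A side-to-side tiling of the sphere by congruent curvilinear quadrilaterals is either a bending of a straight tiling, or a member of $\EM$. In particular, it is combinatorially equivalent to a tiling by congruent straight quadrilaterals.
\end{theorem*}

This answers the question in \cite{jlwwy} for quadrilaterals. The new difficulty, compared with triangles, is that the great arcs joining consecutive corners of a tile may cross each other. The geometrical lemmas in \cite{cly} need a simple straight quadrilateral, and they are used there to exclude infinite families of combinatorially valid tilings. We have to show that curved sides do not bring such families back.

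We use two tools for this. A curved side forces a linear relation between the numbers of the four angles at every vertex, unless all four sides are congruent. A degree argument determines the signed area of the straightened boundary, even if it crosses itself. One configuration survives both tools, and is excluded by a planarity argument on the icosahedron. No computer calculation is needed.

Several ingredients are borrowed. The four types of sides, the pairing of sides of types $g$ and $h$, and the definition of angles by area are from \cite{jlwwy}. The parity and counting arguments, the companion pairs, and the method of following an edge to its other end are from \cite{cly}. Isohedral tilings of the sphere are classical \cite{gs}, and branched coverings are also used in \cite{sy}.

We do not treat curvilinear pentagons, for which the question in \cite{jlwwy} remains open. Nor do we treat tilings that are not side-to-side; see \cite{lcw} for progress on triangles. For kites and rhombi, we give the rules that generate all the bendings, but do not count them up to symmetry.

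Section \ref{construction} describes the tilings, and Section \ref{technique} develops the tools. Sections \ref{kite}, \ref{general}, \ref{almost} carry out the classification, according to which sides are congruent.

\section{Construction}
\label{construction}

A {\em curvilinear quadrilateral} is a closed topological disk $P$ in the unit sphere, with four distinct boundary points $A,B,C,D$ in counterclockwise order. These {\em corners} cut the boundary into four {\em sides}. Since a side may have positive area, boundary points are counted with weight $\frac12$ in all areas.

A {\em tiling} is a cell decomposition of the sphere into $f$ tiles $T=\phi_TP$, with $\phi_T\in O(3)$, such that the edges and vertices of $T$ are the images of the sides and corners of $P$, and all vertices have degree $\ge 3$. We fix the isometries $\phi_T$, and call $o(T)=\det\phi_T$ the {\em orientation} of $T$. We may assume $P$ itself is a tile.

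We write $XY\equiv ZW$ if an edge is the side $XY$ of a tile $T$ and the side $ZW$ of the adjacent tile $T'$, with $X$ on $Z$ and $Y$ on $W$. We call this a {\em gluing}, and call $\phi_T^{-1}\phi_{T'}$ the {\em gluing isometry}. The two tiles have the same orientation if and only if their cycles $ABCD$ traverse the edge in opposite directions.

An arc is {\em straight} if it lies in a great circle, and {\em curved} otherwise. An isometry that preserves a simple arc and fixes its ends fixes every point of the arc. Otherwise the iterates of some point would move monotonically along the arc and converge, while keeping a constant step length. Therefore a curved arc has at most one nontrivial symmetry, and this is an involution with a fixed point on the arc. We get the three types of curved arcs in \cite{jlwwy}:
\begin{itemize}
\item Type $g$: There is no symmetry.
\item Type $h$: A reflection exchanges the two ends.
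\item Type $r$: The half-turn about a point of the arc, called the {\em center}, exchanges the two ends.
\end{itemize}
The center of a straight arc is its midpoint.

An arc has two {\em banks}, on its left and right. No symmetry of an arc of type $g$ or $h$ exchanges the banks, so we may choose a {\em preferred bank} consistently on all its congruent copies. We write $h$ or $\bar h$ for a side of type $h$, according to whether the tile lies on the preferred bank. No symmetry of an arc of type $g$ or $r$ reverses the orientation of the sphere, so its congruent copies form two orbits under rotations. We distinguish them by the {\em handedness} $\pm1$, and write $r$ and $r^{-1}$ for type $r$.

\subsection{Straight Tilings}

The main theorem of \cite{cly} says that the straight tilings are those in Table \ref{straight}. The sides $DA,AB,BC,CD$ have lengths $a,a,a,a$ for the rhombus, $a,a,b,b$ for the kite, $a,a,b,c$ for the general quadrilateral, and $a,a,a,b$ for the almost equilateral quadrilateral, with distinct $a,b,c$. The angles at $A,B,C,D$ are $\alpha,\beta,\gamma,\delta$, except that they are $\alpha,\beta,\alpha,\beta$ in the rhombus rows. A vertex $\alpha\beta^2$ consists of one $\alpha$ and two $\beta$. The superscripts $R,K,A$ denote special cases of $E_{\sq}1$ and $FE_{\sq}1$, and the deformed cubes are $E_{\sq}1$ with $f=6$.

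\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\hline
Tile & Tiling & Vertex \\ \hline\hline
rhombus & regular cube $P_6$ & $\alpha^3$, with $\alpha=\beta$ \\
& $Q_{\sq}P_4$ & $\alpha^3,\beta^4$ \\
& $C_{\sq}P_{12}$ & $\alpha^3,\beta^5$ \\
& $E_{\sq}^R1$ & $\alpha\beta^2,\alpha^{f/2}$ \\
& $FE_{\sq}^R1$ & $\alpha\beta^2,\alpha^{(f+2)/4}\beta$ \\ \hline
kite & $E_{\sq}^K1,Q_{\sq}P_6,Q_{\sq}P_{12},FQ_{\sq}P_8$ & (not needed) \\ \hline
general & $E_{\sq}1$ & $\beta\gamma\delta,\alpha^{f/2}$ \\
& $Q_{\sq}P_6$ & $\alpha^3,\beta^2\delta^2,\gamma^4$ \\
& $FQ_{\sq}P_6,E_{\sq}2,F_1E_{\sq}2,F_2E_{\sq}2$ & $\alpha\beta^2,\gamma^4,\dots$ \\ \hline
almost & $E_{\sq}^A1$ & $\alpha\gamma\delta,\beta^{f/2}$ \\
equilateral & $FE_{\sq}^A1$ & $\alpha\gamma\delta$, and $\beta^k\gamma\delta$ or $\alpha\beta^k,\dots$ \\
& $RE_{\sq}1,S_{36\sq}6$ & $\gamma^3\delta,\dots$ \\
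& $Q_{\sq}P_6$ & $\alpha^3,\beta^2\delta^2,\gamma^4$ \\
& $S_{12\sq}1,S_{16\sq}1$ & $\alpha^{f/4},\beta\gamma^2,\alpha\beta\delta^2$ \\
& $S_{16\sq}2$ & $\alpha^4,\alpha\gamma^2,\beta^2\delta^2$ \\
& $S_{16\sq}3,FS_{16\sq}3$ & $\alpha^4,\beta\delta^2,\alpha\beta\gamma^2$ \\
& $S_{16\sq}4$ & $\alpha\beta^2,\alpha^2\gamma\delta,\gamma^2\delta^2$ \\
& $S_{36\sq}5$ & $\gamma^6,\dots$ \\ \hline
\end{tabular}
\caption{The straight tilings, from \cite{cly}. Dots stand for further vertices.}
\label{straight}
\end{table}

We also use the following facts from the descriptions in \cite{cly}. The general and almost equilateral tiles have no symmetry. Outside $E_{\sq}1$, their sides are all shorter than $\pi$. In $FE_{\sq}^A1$ and $S_{16\sq}4$, the side $CD$ is always glued by $CD\equiv DC$, and $S_{16\sq}4$ has tiles of both orientations.

\subsection{Bending}
\label{bending}

A tiling $\{\phi_TP\}$ is a {\em bending} of a straight tiling $\{\phi_T\bar P\}$, if the two have the same isometries $\phi_T$, the same corners, and the same gluings.

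To construct a bending, we replace the sides of $\bar P$ by arcs with the same ends, such that the gluing isometries still carry sides to sides. By Lemma \ref{cover} below, this gives a tiling exactly when the new arcs bound a quadrilateral of area $\frac4f\pi$. The same lemma shows that the area is always a multiple of $\frac4f\pi$. Therefore the condition holds for all sufficiently small smooth perturbations of the sides.

Table \ref{bendtable} gives the bendings when $\bar P$ is not a kite or a rhombus. In the first two rows, $A$ is the corner at $\alpha^{f/2}$ or $\alpha^3$, the side $AB$ is arbitrary, and $AD$ is its image under a rotation about $A$. The arcs $r$ and $r'$ are independent, and any side may be more symmetric than indicated. Proposition \ref{list} shows that the table is complete.

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|c|}
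\hline
Straight tiling & $DA$ & $AB$ & $BC$ & $CD$ \\ \hline\hline
$E_{\sq}1$ & $g$ & $g$ & $r$ & $r'$ \\ \hline
$Q_{\sq}P_6$ & $g$ & $g$ & -- & -- \\ \hline
$FE_{\sq}^A1$, $S_{16\sq}4$ & -- & -- & -- & $r$ \\ \hline
$FE_{\sq}^A1$ with all tiles of one orientation & $r$ & $r$ & $r$ & $r'$ \\ \hline
$S_{12\sq}1,S_{16\sq}1,S_{16\sq}3,FS_{16\sq}3$ & $r$ & $r$ & $r^{-1}$ & -- \\ \hline
\end{tabular}
\caption{Bendings of tilings by tiles without symmetry. A dash is a straight side.}
\label{bendtable}
\end{table}

The first two rows are valid because these tilings have the gluings \eqref{emt} and \eqref{oct} below. For the other rows, we only need each curved edge to receive the same handedness from its two tiles. In the third and fourth rows, this holds because the two tiles have the same orientation. In the last row, it holds exactly for the gluings
\begin{gather*}
AB\equiv AD,\quad AB\equiv BA,\quad DA\equiv AD,\\
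BC\equiv CB,\quad AB\equiv BC,\quad DA\equiv BC.
\end{gather*}
By the pictures in \cite{cly}, the tilings $S_{12\sq}1,S_{16\sq}1$ use $AB\equiv AD$, $AB\equiv BC$, $BC\equiv CB$, $DA\equiv AD$. The tilings $S_{16\sq}3,FS_{16\sq}3$ use $AB\equiv AD$ and $DA\equiv BC$ inside each of their two halves. The halves are joined by $AB\equiv BA$ and $BC\equiv CB$ in one tiling, and by $AB\equiv BC$ in the other.

\subsection{Earth Map Tilings}

A tiling belongs to $\EM$ if, after naming the corners suitably, every tile is glued to its neighbors by
\begin{equation}\label{emt}
AB\equiv AD,\quad BC\equiv CB,\quad CD\equiv DC.
\end{equation}
The gluing isometries are then a rotation $\rho$ about $A$, its inverse, and two half-turns. They do not depend on the tile, and therefore generate a group acting simply transitively on the tiles. The vertices are $\alpha^n$ and $(\beta\gamma\delta)^k$, and the angle sum \eqref{anglesum} below gives $k=1$ and $f=2n$. Hence the group is the dihedral rotation group $D_n$.

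The quotient of the sphere by $D_n$ is a sphere with three branch points. The boundary of $P$ projects to a tripod, which consists of three arcs from one point to the branch points, disjoint except for their common end. Conversely, any two tripods are related by a homeomorphism fixing the branch points, and this homeomorphism lifts. Therefore, for any $n\ge3$, the preimage of any tripod is a tiling in $\EM$, and is combinatorially equivalent to $E_{\sq}1$.

By an isotopy of the tripod, we may move $B$ to any point off the rotation axes, without changing the gluing isometries. For example, let $n\ge5$, let $A$ be the north pole, and put $B$ in the southern hemisphere, such that the longitudes of $B$ and $C$ differ by $\frac12\pi$. Then each of the two great arcs from $B$ to $C$ crosses one of the meridian arcs from $A$ to the points $\rho^jB$. This tiling is not a bending.

\section{Technique}
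\label{technique}

\subsection{Notations and Conventions}

Let $v_k$ be the number of vertices of degree $k$. By the Euler formula, there are $f+2$ vertices, and
\begin{equation}\label{euler}
f=6+\sum_{k\ge4}(k-3)v_k,\quad v_3=8+\sum_{k\ge4}(k-4)v_k.
\end{equation}
In particular, there are vertices of degree $3$, and $f=6$ if and only if there are no others.

Following \cite{jlwwy}, we fix a sufficiently small radius, and define the {\em angle} at a corner to be $2\pi$ times the fraction occupied by $P$ of the disk of this radius about the corner. The angles $\alpha,\beta,\gamma,\delta$ at $A,B,C,D$ are positive, and the angles at a vertex add up to $2\pi$. A sum of consecutive angles between two straight edges is the usual angle. Adding over all the vertices gives
\begin{equation}\label{anglesum}
\alpha+\beta+\gamma+\delta=(2+\tfrac4f)\pi.
\end{equation}
Therefore no vertex contains all four angles. We distinguish the four angles by their corners, even if their values are equal. We write $\#\alpha$ for the number of $\alpha$ at a given vertex, and $\alpha\beta\cdots$ for a vertex containing $\alpha$ and $\beta$. Each angle appears $f$ times in the whole tiling.

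The sides of $P$, and the edges of the tiling, are divided into {\em classes} of congruent arcs. In a class of type $g$ or $h$, every edge has one tile on its preferred bank and one on the other bank. Therefore $P$ lies on the preferred bank of exactly half of its sides in the class. In particular, a class with an odd number of sides is straight or of type $r$.

\begin{lemma}\label{adjacent}
At some edge, one of $AB,CD$ is glued to one of $BC,DA$.
\end{lemma}

\begin{proof}
Otherwise the two kinds of edges alternate around every vertex, and there is no vertex of degree $3$.
\end{proof}

Therefore two adjacent sides are congruent. After renaming the corners, the classes are one of the following, and we name $P$ accordingly:
\begin{itemize}
\item {\em Rhombus}: $\{DA,AB,BC,CD\}$.
\item {\em Kite}: $\{DA,AB\},\{BC,CD\}$.
\item {\em General}: $\{DA,AB\},\{BC\},\{CD\}$.
\item {\em Almost equilateral}: $\{DA,AB,BC\},\{CD\}$.
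\end{itemize}
If two adjacent sides are congruent, then their ends are not antipodal, because the corners are distinct. Replacing $P$ by its mirror image, we may exchange $B$ and $D$ in the general case, and exchange $(A,D)$ with $(B,C)$ in the almost equilateral case. This is what we mean by ``up to symmetry''.

Suppose a side $XY$ is alone in its class. Then the edges of the class, called {\em $XY$-edges}, group the tiles into pairs, and $f$ is even. An $XY$-edge is {\em twisted} if $XY\equiv YX$, and the gluing isometry is then the half-turn about the center. It is {\em matched} if $XY\equiv XY$. In this case the gluing isometry fixes the side pointwise, so the side is straight and the isometry is the reflection. Since $P$ and its mirror image do not overlap, the interior of $P$ then misses the whole great circle containing $XY$.

\subsection{Counting}

\begin{lemma}\label{twisted}
Suppose $XY$ is alone in its class, and all $XY$-edges are twisted. Then the angles at $X$ and $Y$ appear equally often at every vertex. Moreover, some vertex has exactly two edges outside the class, and one or two edges in the class.
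\end{lemma}

\begin{proof}
Each end of an $XY$-edge lies between one corner $X$ and one corner $Y$. This gives the first statement. The other edges have $3f$ ends, and there are $f+2$ vertices. Therefore some vertex has at most two of these ends. Since two $XY$-edges are never consecutive at a vertex, and the degree is $\ge3$, we get the second statement.
\end{proof}

\begin{lemma}[Handedness Lemma]\label{hand}
Suppose $AB$ is curved.
\begin{enumerate}
\item If $P$ is general, then either $\#\beta=\#\delta$ at all vertices, or $2\#\alpha=\#\beta+\#\delta$ at all vertices.
\item If $P$ is almost equilateral, then according to the types of $DA,AB,BC$, the following holds at all vertices:
\begin{align}
r,r,r &\colon\quad \#\gamma=\#\delta, \label{b1} \\
r,r,r^{-1} &\colon\quad 2\#\beta=\#\gamma+\#\delta, \label{b2} \\
r^{-1},r,r &\colon\quad 2\#\alpha=\#\gamma+\#\delta, \label{b3} \\
r,r^{-1},r &\colon\quad 2\#\alpha+\#\gamma=2\#\beta+\#\delta. \label{b4}
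\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
If $AB$ has type $g$ or $h$, then $P$ is general, and each edge in the class is the side $AB$ of one tile and the side $DA$ of the other. Counting these edges at a vertex gives $\#\alpha+\#\beta=\#\alpha+\#\delta$.

Now let $AB$ have type $r$. For a side $e$ of $P$, let $\chi(e)$ be its handedness if $e$ is in the class of $AB$, and let $\chi(e)=0$ otherwise. Direct the edges at a vertex $V$ away from $V$. For a tile $T$ at $V$ and a side $e$ of $T$ at $V$, record $\chi(e)$ if $e$ starts at $V$ in the cycle $ABCD$, and $-\chi(e)$ if $e$ ends at $V$. This number is the handedness $o(T)\chi(e)$ of the edge if $T$ lies on its left, and is the negative of the handedness if $T$ lies on its right. Therefore the two numbers at each edge cancel. With $x,y,z$ the values of $\chi$ on $DA,AB,BC$, the sum of all the numbers is
\[
(y-x)\#\alpha+(z-y)\#\beta-z\#\gamma+x\#\delta=0.
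\]
The first statement is the case $z=0$, and the second is the case $z=\pm1$.
\end{proof}

\subsection{Geometry}

\begin{lemma}\label{cover}
Let $\Sigma$ be a sphere divided into finitely many closed disks by a graph. Suppose a continuous map $F$ from $\Sigma$ to the unit sphere is an orientation preserving embedding on each disk. Then the areas of the images of the disks add up to a multiple of $4\pi$. If the sum is $4\pi$, then $F$ is a homeomorphism.
\end{lemma}

\begin{proof}
The two disks at an edge are mapped to opposite banks of the image of the edge. Therefore $F$ is a local homeomorphism away from the vertices, and is a branched covering. The sum of the areas is $4\pi$ times its degree.
\end{proof}

The main application is the following. Given a tiling $\{\phi_TP\}$, let $P'$ be a quadrilateral with the same corners, such that the gluing isometries carry the corresponding sides of $P'$ to each other. We glue $f$ copies of $P'$ by these isometries to get $\Sigma$, and use the $\phi_T$ to define $F$. If $P'$ has area $\frac4f\pi$, then the lemma says that $\{\phi_TP'\}$ is a tiling with the same gluings.

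For a closed path made of great arcs, let $w$ be an integer valued function on the complement that increases by $1$ whenever we cross the path from right to left. The function is unique up to a constant, and the {\em signed area} $\int w$ is defined modulo $4\pi$. For a simple path, it is the area on the left. Replacing one arc by the rest of its great circle changes the signed area by $2\pi$. By the Gauss--Bonnet formula, the signed area of a path with four arcs is congruent modulo $2\pi$ to the sum of the four angles on its left.

We define the {\em chord} of a side as follows. A straight side is its own chord. The chord of a side of type $r$ is the great arc with the same ends and the same center, and may be longer than $\pi$. The chord of a side of type $g$ or $h$ is the minor arc between its ends. An isometry between two sides also carries one chord to the other.

\begin{lemma}[Straightening Lemma]\label{straighten}
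In any tiling, the path formed by the four chords of $P$ has signed area $\frac4f\pi$. Suppose further that, after replacing all the chords in some classes by minor arcs, the path is simple. If the number of chords actually changed is even, or the area on the left of the path is $<2\pi$, then the tiling is a bending.
\end{lemma}

\begin{proof}
In each class, we choose a side $e$ and a homotopy from the inclusion of $e$ to a homeomorphism onto its chord, which fixes the ends and commutes with the symmetries of $e$. For a straight side, the homotopy is constant. For type $g$, it exists because the sphere is simply connected. For type $r$, we deform half of $e$ with the center fixed, and extend by the half-turn. For type $h$, we deform half of $e$ with its middle end staying on the mirror, and extend by the reflection.

We transport these homotopies to all four sides by congruences, and extend to a homotopy $\psi_t$ of the inclusion of $P$ in the sphere. The maps $\phi_T\psi_t\phi_T^{-1}$ agree on common edges. They define maps $F_t$ of the sphere to itself, with $F_0$ the identity. Let $w(x)$ be the degree of $\psi_1$ at a point $x$ off the chords. It increases by $1$ when $x$ crosses a chord from right to left. Conjugation by an isometry does not change degrees, so for almost all $x$, we have
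\[
\sum_Tw(\phi_T^{-1}x)=\deg F_1=1.
\]
Integration gives $\int w=\frac4f\pi$.

Each changed chord adds $2\pi$ to the signed area. Under either assumption, the straight quadrilateral $\bar P$ on the left of the simple path therefore has area $\frac4f\pi$. The gluing isometries carry its sides to each other. By Lemma \ref{cover}, $\{\phi_T\bar P\}$ is a tiling.
\end{proof}

\begin{lemma}\label{convex}
Suppose some tiles, glued along some of their common edges, form a disk with straight boundary edges and with all boundary angles $\le\pi$. Then the disk is a convex polygon in the sphere.
\end{lemma}

\begin{proof}
Since the boundary is locally convex, a shortest path in the disk between two interior points does not touch the boundary. It is therefore a great arc. Its length is $\le\pi$, because a longer great arc can be shortened by a small deformation.
\end{proof}

\section{Tiling by Rhombus or Kite}
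\label{kite}

\begin{proposition}\label{kiteprop}
Tilings of the sphere by congruent curvilinear rhombi or kites are bendings of tilings by congruent straight rhombi or kites.
\end{proposition}

\begin{proof}
We join consecutive corners by minor arcs. Every class has an even number of sides, so an even number of chords are changed. The corners $A,C$ lie on the great circle $\ell$ of points equidistant from $B,D$. The arcs $BA,BC$ meet only at $B$, and meet $\ell$ only at $A,C$. The same holds for $DA,DC$, on the other side of $\ell$. Therefore the path is simple, and the straightening lemma applies.
\end{proof}

The straight tile is now symmetric, and the isometries $\phi_T$ can be chosen in several ways. We describe a bending by a {\em decoration} of the straight tiling. We divide the edges into classes, and give each edge in a curved class a preferred bank (type $h$), a handedness (type $r$), or both (type $g$). These data tell us how to place a given arc on each edge. The only requirement is that the decorated tiles are congruent.

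For example, since the straight tile has a mirror symmetry, we may give all the edges the same handedness. Therefore every straight kite or rhombus tiling has a bending with four curved sides. We now describe all the decorations of kite and rhombus type. We call an edge a {\em mirror edge} if the reflection in the edge exchanges its two straight tiles, together with their classes, and a {\em turn edge} if the half-turn does.

\medskip
\noindent{\bf Curvilinear rhombus}
\medskip

First, assume the straight rhombus is not a square. Then each edge is of exactly one of the two kinds. Around a vertex, the preferred bank of an edge points clockwise or counterclockwise. The sides have the following patterns, in cyclic order.
\begin{itemize}
\item $rrrr$: All the edges have the same handedness.
\item $rr^{-1}rr^{-1}$: This is impossible at a vertex of degree $3$.
\item $h\bar hh\bar h$: All the banks at a vertex point the same way, and this way is opposite at the two ends of an edge. Since the graph of the tiling is bipartite, there are exactly two decorations.
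\item $hh\bar h\bar h$ and $rrr^{-1}r^{-1}$: Going around a vertex, the direction of the bank, or the handedness, changes exactly at the corners with one of the two angle values. Moreover, one decorated side determines the whole decorated tile. There are two decorations if this angle value appears an even number of times at every vertex, and none otherwise. By Table \ref{straight}, the angle is $\beta$ in $Q_{\sq}P_4$ or $E_{\sq}^R1$.
\item $rrrr^{-1}$: The pattern differs at exactly one side from an alternating pattern, which is invariant under all symmetries of the rhombus. The alternating patterns of two adjacent tiles agree on a turn edge, and disagree on a mirror edge. Therefore a decoration is a selection of one side in each tile, such that every mirror edge is selected once, and every turn edge is selected twice or not at all.
\end{itemize}
For the cube, the first three items are unchanged. The fourth only requires opposite sides of each face to differ, which gives two choices on each of the three belts of faces. The fifth only requires the product of the four values of handedness on each face to be $-1$. In all cases, a decoration of type $g$ is a superposition of decorations of types $h$ and $r$, in which the tiles are still congruent.

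\medskip
\noindent{\bf Curvilinear kite}
\medskip

If the straight tile is a rhombus, then the division into two classes obeys the same rule as the pattern $rrr^{-1}r^{-1}$. On the cube, each of the eight solutions makes one class consist of the edges at two opposite vertices. Therefore the straight tiling is $E_{\sq}^K1$ (now allowing $a=b$), $Q_{\sq}P_4$, $Q_{\sq}P_6$, $Q_{\sq}P_{12}$, or $FQ_{\sq}P_8$. The turn edges are the edges of $E_{\sq}^K1$ away from the poles, and the eight edges of $FQ_{\sq}P_8$ on the boundary of the flipped hemisphere.

A decoration is determined by the orientations of the tiles. Each curved class imposes the following conditions on the orientations $o,o'$ of the two tiles at each of its edges.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Sides of the class & Mirror edge & Turn edge \\ \hline\hline
$h\bar h$ & $o=o'$ & $o=-o'$ \\ \hline
$rr$ & $o=o'$ & $o=o'$ \\ \hline
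$rr^{-1}$ & impossible & no condition \\ \hline
\end{tabular}
\end{center}
A class of type $g$ imposes the first row together with one of the other two rows.

\section{Tiling by General Quadrilateral}
\label{general}

At a vertex, $\#\beta+\#\gamma$ is twice the number of $BC$-edges, and $\#\gamma+\#\delta$ is twice the number of $CD$-edges. Therefore $\#\beta,\#\gamma,\#\delta$ have the same parity, and we call the vertex {\em even} or {\em odd} accordingly. By \eqref{anglesum}, an odd vertex has no $\alpha$. Moreover, $\alpha$ and $\gamma$ cannot be consecutive at a vertex. Therefore the possible vertices of degree $3$ are $\alpha^3,\alpha\beta^2,\alpha\delta^2,\beta\gamma\delta$.

The first proposition follows the argument for straight tiles in \cite{cly}.

\begin{proposition}\label{bcd}
Tilings of the sphere by congruent general curvilinear quadrilaterals, such that $\beta\gamma\delta$ is a vertex, belong to $\EM$.
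\end{proposition}

\begin{proof}
The only odd vertex is $\beta\gamma\delta$. If $\beta^2\gamma^2\cdots$ is a vertex, then $\delta\ge\pi$, and $\delta^2\cdots$ is not a vertex. Then all $f$ copies of $\delta$ are at vertices $\beta\gamma\delta$, which leaves no $\beta$ for $\beta^2\gamma^2\cdots$. The same argument excludes $\beta^2\delta^2\cdots$ and $\gamma^2\delta^2\cdots$. Therefore any vertex with two different angles among $\beta,\gamma,\delta$ is $\beta\gamma\delta$.

The three gluings at $\beta\gamma\delta$ are \eqref{emt}. The $BC$-edge and the $CD$-edge are twisted, so their other ends are again $\beta\gamma\delta$. Hence, if one of the corners $B,C,D$ of a tile is at $\beta\gamma\delta$, then all three are. The four neighbors of the tile then have the same property. Therefore all the tiles are glued by \eqref{emt}.
\end{proof}

\begin{proposition}\label{nobcd}
Tilings of the sphere by congruent general curvilinear quadrilaterals, such that some side is curved and $\beta\gamma\delta$ is not a vertex, are bendings of $Q_{\sq}P_6$. Their gluings are
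\begin{equation}\label{oct}
AB\equiv AD,\quad BC\equiv BC,\quad CD\equiv CD.
\end{equation}
\end{proposition}

\begin{proof}
Up to symmetry, either $BC$ is curved, or $BC,CD$ are straight and one of the two relations in the first part of the handedness lemma holds.

\subsubsection*{Case. $BC$ is curved}

All $BC$-edges are twisted. By Lemma \ref{twisted}, we have $\#\beta=\#\gamma$, and one of $\alpha\beta\gamma,\beta\gamma\delta,\beta^2\gamma^2$ is a vertex. By the parity and the assumption, it is $\beta^2\gamma^2$. Therefore $f>6$, and
\[
\beta+\gamma=\pi,\quad \alpha+\delta=(1+\tfrac4f)\pi.
\]
A vertex of degree $3$ is $\alpha^3$ or $\alpha\delta^2$, which gives $\delta=(\frac13+\frac4f)\pi$ or $\delta=(1-\frac4f)\pi$. In both cases $\delta>\frac13\pi$, and $\beta\gamma\delta^3\cdots$ is not a vertex. Therefore there is no odd vertex, and $\beta\cdots=\beta^2\gamma^2$. At this vertex, the two sides $CD$ are glued to each other, and hence so are the two sides $AB$. Then every side in the tiling is glued to a side of the same name, contradicting Lemma \ref{adjacent}.

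\subsubsection*{Case. $BC,CD$ are straight, and $2\#\alpha=\#\beta+\#\delta$}

Up to symmetry, $\alpha\beta^2$ is a vertex. Then \eqref{anglesum} gives
\[
\alpha+2\gamma+2\delta=(2+\tfrac8f)\pi>2\pi.
\]
An odd vertex would contain all four angles, so all vertices are even. A vertex containing $\beta$ therefore contains $\alpha\beta^2$, and equals $\alpha\beta^2$. Any other vertex is $(\alpha\delta^2)^k\gamma^p$, and the inequality gives $k=0$ or $p=0$. Hence $\gamma^p$ is a vertex for an even $p\ge4$. This implies $\gamma\le\frac12\pi$ and $\alpha+2\delta>\pi$. Therefore the vertices are $\alpha\beta^2,\alpha\delta^2,\gamma^p$.

All $BC$-edges and $CD$-edges end at $\gamma^p$, and are matched. Therefore $P$ lies in a lune with vertex $C$ and angle $\gamma$. In particular, $BC,CD$ have lengths $\le\pi$, and lie on different great circles.

For a tile $T$, let $\ell_T$ be the great circle of points equidistant from its corners $B,D$. The corner $A$ of $T$ is at a vertex of degree $3$, and the third edge there is matched. The reflection in this edge exchanges the neighbors of $T$ across $AB$ and $AD$, and exchanges the corners $B,D$ of $T$. Therefore the third edge lies in $\ell_T$.

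Let $T',T''$ be the neighbors of $P$ across $AB,AD$. Their angles $\alpha$ are at the corners $B,D$ of $P$, so $BC\subset\ell_{T'}$ and $CD\subset\ell_{T''}$. The reflection in $\ell_P$ exchanges these two great circles, and therefore sends $C$ to $\pm C$. A reflection sending $C$ to $-C$ preserves every great circle through $C$. Hence $C$ is fixed, and is equidistant from $B,D$. Then $BC,CD$ are congruent, a contradiction.

\subsubsection*{Case. $BC,CD$ are straight, and $\#\beta=\#\delta$}

The only possible vertex of degree $3$ is $\alpha^3$. Therefore
\[
\alpha=\tfrac23\pi,\quad \beta+\gamma+\delta=(\tfrac43+\tfrac4f)\pi.
\]
A vertex is $\alpha^k(\beta\delta)^m\gamma^p$, with $m-p$ even. The case $m=p=1$ is excluded by the assumption, and $m=p\ge2$ by the angle values. Since both $m$ and $p$ add up to $f$ over all the vertices, there are vertices with $m>p$ and vertices with $m<p$.

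A vertex with $m>p$ gives $\beta+\delta\le\pi$, and then $\gamma>\frac13\pi$. Therefore $\beta\gamma^3\delta\cdots$ is not a vertex, and a vertex with $m<p$ is $\gamma^4$. Now $\beta+\delta>\frac56\pi$, so a vertex with $m>p$ is $\beta^2\delta^2$. We conclude that $f=24$, and the vertices are $\alpha^3,\beta^2\delta^2,\gamma^4$. Every edge has an end at $\beta^2\delta^2$, where the gluings are \eqref{oct}.

\medskip
\noindent{\em Geometry of Quadrilateral}
\medskip

The three tiles at $\alpha^3$ are permuted by a rotation of order $3$. By $\beta+\delta=\pi$ and $\gamma=\frac12\pi$, they form a triangle with straight sides and three right angles. By Lemma \ref{convex}, the triangle is an octant, with center $A$. The minor arcs from $A$ to the three points $\beta\delta$ on its boundary divide the octant into three congruent straight quadrilaterals. These are the tiles of $Q_{\sq}P_6$, and the given tiling is a bending of $Q_{\sq}P_6$.
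\end{proof}

\section{Tiling by Almost Equilateral Quadrilateral}
\label{almost}

Each of the two classes is straight or of type $r$. Let $a<\pi$ be the distance between $A$ and $B$. We divide the discussion according to whether some $CD$-edge is matched.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw[gray] (-1,0) -- (2.2,0);
\draw[line width=1.2] (0,0) -- (1.2,0);
\draw (1.2,0) -- (-0.5,1.4) -- (1.7,1.4) -- (0,0);
\node at (0,-0.25) {\small $C$};
\node at (1.2,-0.25) {\small $D$};
\node at (-0.7,1.55) {\small $A$};
\node at (1.9,1.55) {\small $B$};
\node at (0.6,0.82) {\small $X$};
\begin{scope}[xshift=5cm]
\draw (1,1.2) -- (0.5,2) -- (0,1.2) -- (0.6,0) -- (1.1,-0.8) -- (1.6,0) -- cycle;
\draw[dashed] (0,1.2) -- (1.6,0);
\node at (1.25,1.3) {\small $A$};
\node at (0.5,2.25) {\small $B$};
\node at (-0.25,1.25) {\small $C$};
\node at (0.3,-0.05) {\small $A'$};
\node at (1.1,-1.05) {\small $B'$};
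\node at (1.85,0) {\small $D$};
\end{scope}
\end{tikzpicture}
\caption{Crossing chords, and the hexagon formed by a twisted pair.}
\label{fig}
\end{figure}

\subsection{Matched Pair}

\begin{proposition}\label{matched}
Tilings of the sphere by congruent almost equilateral curvilinear quadrilaterals, such that some $CD$-edge is matched, are bendings.
\end{proposition}

\begin{proof}
The side $CD$ is straight, and $P$ lies in the closed hemisphere $H$ on its left. We may assume the other three sides have type $r$. If the center of one of them were on $\partial H$, then the side would lie both in $H$ and in the opposite hemisphere, and would be straight. Therefore the three centers are in the interior of $H$.

Each of the three chords is the union of two minor arcs from its center to points of $H$. It is thus a great arc in $H$ through the interior, and has length $\le\pi$. Hence it is the minor arc of length $a$. If $A$ were on $\partial H$, then the chord $DA$ and its center would be on $\partial H$. Therefore $A$, and similarly $B$, is in the interior of $H$.

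In the rest of the proof, $DA,AB,BC$ denote the chords. They meet $\partial H$ only at $C,D$. Two different minor arcs of the same length from a common end meet only at this end. Therefore $DA\cap AB=\{A\}$ and $AB\cap BC=\{B\}$. If the chord path is not simple, then $DA$ meets $BC$. Neither contains an end of the other, so they cross at a point $X$, as on the left of Figure \ref{fig}.

The triangle inequality $XA+XB>a$ gives
\[
XC=a-XB<XA,\quad XD=a-XA<XB.
\]
The convex triangles $XCD$ and $XAB$ have the same angle at $X$. Therefore their areas satisfy $S_1<S_2<2\pi$. Moreover, the loops $XCD$ and $XAB$ around these triangles have opposite orientations. If the side $CD$ is a minor arc, then the first loop is counterclockwise, and the signed area of the chord path is $S_1-S_2$. If $CD$ is a major arc, then the first loop is clockwise, and the signed area is $2\pi-S_1+S_2$. Modulo $4\pi$, both numbers lie in $(2\pi,4\pi)$, contradicting the value $\frac4f\pi$ in the straightening lemma.

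Therefore the chord path is simple, and the tiling is a bending.
\end{proof}

\subsection{Twisted Pairs}

In this section, all $CD$-edges are twisted. Let $\sigma$ be the half-turn about the center of $CD$, and let $A'=\sigma A$, $B'=\sigma B$, $\epsilon=\gamma+\delta$. The tiles $P$ and $\sigma P$, glued along $CD$, form a {\em hexagon} $ABCA'B'D$ with angles $\alpha,\beta,\epsilon,\alpha,\beta,\epsilon$. See the right of Figure \ref{fig}. We do not assume that the boundary of the hexagon is embedded in the sphere.

We write the vertices in terms of $\alpha,\beta,\epsilon$. Each vertex has at least two of these angles, counted with multiplicity, and no vertex has all three kinds. By Lemma \ref{twisted}, one of $\alpha\epsilon,\beta\epsilon,\epsilon^2$ is a vertex. Up to symmetry, either $\alpha\epsilon$ is a vertex and $\beta=\frac4f\pi$, or
\begin{equation}\label{flat}
\epsilon=\pi,\quad \alpha+\beta>\pi,\quad \text{and $\alpha\epsilon,\beta\epsilon$ are not vertices}.
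\end{equation}

\begin{lemma}\label{earth}
If the only vertices are $\alpha\epsilon$ and $\beta^k$, then the tiling belongs to $\EM$.
\end{lemma}

\begin{proof}
The sides $AB,BC$ have an end at $\beta^k$, and $DA$ does not. Therefore $DA$ is glued only to $DA$, and the gluings at $\alpha\gamma\delta$ are $DA\equiv AD$, $BA\equiv BC$, $CD\equiv DC$. Every edge has an end at $\alpha\gamma\delta$. After renaming the corners cyclically, we get \eqref{emt}.
\end{proof}

We join consecutive corners of the hexagon by minor arcs, and denote the angles on the left of this path by $\bar\alpha,\bar\beta,\bar\epsilon\in[0,2\pi)$. We call these the {\em chord angles}. For straight earth map tilings, the formula \eqref{cosa} below appears in \cite{cly}.

\begin{lemma}\label{timezone}
Suppose $\alpha\epsilon$ is a vertex. Then we have the following:
\begin{enumerate}
\item $\bar\alpha+\bar\epsilon=2\pi$, $\bar\beta=\frac4f\pi$, and $B'=-B$. The rotation $\rho$ about $B$ that sends $A$ to $C$ also sends $D$ to $A'$.
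\item With $B$ as the north pole, the points $A,C,D$ have colatitudes $a,a,\pi-a$, and longitudes $0,\bar\beta,\theta$, where $\theta=\pi-\bar\alpha$. Moreover,
\begin{equation}\label{cosa}
\cos a=-\frac{\cos\bar\alpha}{1-\cos\bar\alpha}.
\end{equation}
\item If $\frac12\pi<\bar\alpha<\frac32\pi$ and $\bar\alpha+\bar\beta<2\pi$, then the tiling is a bending.
\end{enumerate}
\end{lemma}

\begin{proof}
By $B\ne D$, we have $\bar\alpha\ne0$. The two hexagon corners at $\alpha\epsilon$ share both edges, so $\bar\alpha+\bar\epsilon=2\pi$. The three minor arcs $DA,AB,BC$ and the chord of $CD$ form a path with angle sum $\bar\alpha+\bar\beta+\bar\epsilon$ modulo $2\pi$. By the straightening lemma, we get $\bar\beta=\frac4f\pi$.

The paths of minor arcs $BADB'$ and $BCA'B'$ both have the angles $\bar\epsilon,\bar\alpha$ on the left, in this order. Therefore $\rho$ carries the first path to the second. In particular, $\rho$ fixes $B'$, and $B'=\pm B$.

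Suppose $B'=B$. Then $B,A,D$ have mutual distances $a$, and this implies $\bar\alpha=\bar\epsilon=\pi$. Hence the three points are equally spaced on a great circle, and the center of the side $DA$ is $\pm B$. Since $\sigma$ fixes $B$, the center of $CD$ is also $\pm B$. Neither side contains $B$, so both pass through $-B$ in their interiors. This contradiction proves the first statement.

We measure the longitude from $A$, in the direction of the angle $\bar\beta$. The triangle $BAD$ has sides $BA=AD=a$ and $BD=\pi-a$. If $\theta$ is the longitude of $D$, then the cosine laws at $A$ and $B$ give
\[
\cos\theta=\frac{\cos a}{1-\cos a}=-\cos\bar\alpha.
\]
Since $\theta$ has the sign of $\pi-\bar\alpha$, we get the second statement.

Under the assumption of the third statement, we have $a<\frac12\pi$, and the longitudes $0,\bar\beta,\theta$ lie in an interval of length $<\pi$. The minor arcs $DA$ and $DC$ have their midpoints on the equator, so the colatitude decreases strictly from $\pi-a$ to $a$ along each of them. They meet each other only at $D$, and meet the meridian arcs $BA,BC$ only at $A,C$. Therefore the four minor arcs form a simple path. The region on its left lies in a lune of angle $<\pi$, and has area $<2\pi$. The straightening lemma applies.
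\end{proof}

\begin{proposition}\label{aaar}
Tilings of the sphere by congruent almost equilateral curvilinear quadrilaterals, such that all $CD$-edges are twisted and $AB$ is straight, are bendings or belong to $\EM$.
\end{proposition}

\begin{proof}
The sides $DA,AB$ cannot both contain $-A$. Therefore the three straight sides are minor arcs, and $\alpha,\beta,\epsilon$ are the chord angles.

\subsubsection*{Case. The condition \eqref{flat} holds}

If $\beta\ge\pi$, then every vertex containing $\beta$ is $\alpha^k\beta$ with $k\ge2$. This requires at least $2f$ copies of $\alpha$. Therefore $\beta<\pi$, and similarly $\alpha<\pi$. By Lemma \ref{convex}, the hexagon is convex. The chord of $CD$ passes through the center of $CD$, which is an interior point of the hexagon. It divides the hexagon into two straight quadrilaterals exchanged by $\sigma$, each of area $\frac4f\pi$. Hence the tiling is a bending.

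\subsubsection*{Case. $\alpha\epsilon$ is a vertex, and $f\ge8$}

We have $\beta\le\frac12\pi$. By Lemma \ref{timezone}, it suffices to prove $\frac12\pi<\alpha<\frac32\pi$. If this fails, then $a\ge\frac12\pi$ and $|\theta|\ge\frac12\pi\ge\beta$. The side $AD$ then has colatitude $\le a$ throughout, and passes through all the longitudes between $0$ and $\theta$.

If $\theta>0$, then $AD$ meets the opposite side $BC$, a contradiction. If $\theta<0$, then the edge $CA'=\rho(AD)$ meets the edge $AB$. Two edges meet only at common ends, so $A'=A$. However, $\theta<0$ means $\alpha>\pi$, and the angles $\alpha$ of $P$ and $\sigma P$ cannot be at the same vertex.

\subsubsection*{Case. $\alpha\epsilon$ is a vertex, and $f=6$}

All the vertices have degree $3$, and $\beta=\frac23\pi$. If $\alpha=\beta$, then the tiling is a bending by Lemma \ref{timezone}. Otherwise the only vertices are $\alpha\epsilon,\beta^3$, and Lemma \ref{earth} applies.
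\end{proof}

\begin{proposition}\label{rrr}
Tilings of the sphere by congruent almost equilateral curvilinear quadrilaterals, such that all $CD$-edges are twisted and $AB$ is curved, are bendings or belong to $\EM$.
\end{proposition}

\begin{proof}
By Lemma \ref{twisted}, we have $\#\gamma=\#\delta$. We combine this with the handedness lemma. The relation \eqref{b4} would make all degrees even. The relation \eqref{b3} implies that all vertices are $(\alpha\epsilon)^j$ or $\beta^k$. Since one of $\alpha\epsilon,\beta\epsilon,\epsilon^2$ is a vertex, we get $j=1$, and Lemma \ref{earth} applies. The relation \eqref{b2} is symmetric to \eqref{b3}.

Therefore we may assume $DA,AB,BC$ have the same handedness. Then all the tiles have the same orientation, and the angles of every hexagon follow the counterclockwise cycle $\alpha\to\beta\to\epsilon\to\alpha$. We denote the successor and predecessor of $\xi$ in this cycle by $\xi^+$ and $\xi^-$. If an edge separates angles $\xi,\eta$ at one end, in counterclockwise order, then it separates $\eta^+,\xi^-$ at the other end. In particular, the pair $\xi,\xi$ corresponds to the pair $\xi^+,\xi^-$. A vertex with two kinds of angles has them consecutively in both orders. Therefore
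\begin{equation}\label{rule}
\text{some vertex has consecutive $\xi\xi$}\iff\text{$\xi^+\xi^-\cdots$ is a vertex}.
\end{equation}

Suppose \eqref{flat} holds. Then $\alpha\epsilon\cdots=\alpha^k\epsilon$ and $\beta\epsilon\cdots=\beta^l\epsilon$, with $k,l\ge2$. By \eqref{rule}, if one of these is a vertex, then both are. This gives $\alpha,\beta\le\frac12\pi$, contradicting $\alpha+\beta>\pi$. Therefore $\epsilon\cdots=\epsilon^2$. Then $BC,DA$ always have an end at $\epsilon^2$, and are never glued to $AB$. This contradicts Lemma \ref{adjacent}.

Hence $\alpha\epsilon$ is a vertex. If $\beta\cdots=\beta^k$, then by \eqref{rule}, there are no consecutive $\alpha\alpha$ or $\epsilon\epsilon$. All the other vertices are then $\alpha\epsilon$, and Lemma \ref{earth} applies. Otherwise we may write $\{\alpha,\epsilon\}=\{\xi,\eta\}$, such that $\beta\xi\cdots$ is a vertex. By \eqref{rule}, some vertex $V$ has consecutive $\eta\eta$. By $\xi+\eta=2\pi$, it has no $\xi$. If $V$ has $\beta$, then $\eta<\pi$, and \eqref{rule} gives consecutive $\xi\xi$, contradicting $\xi>\pi$. Therefore $V=\eta^m$ with $m\ge2$. Then $\xi\ge\pi$, and $\beta\xi\cdots=\beta^l\xi$. We conclude
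\[
\eta=l\beta=\tfrac2m\pi,\quad f=2ml.
\]

Two congruent arcs of type $r$ coincide if they have the same handedness and the same non-antipodal ends. Therefore the rotation about $V$ by the chord angle $\bar\eta$ carries each of the $m$ hexagon edges at $V$ to the next one. The points where these edges first meet a small circle about $V$ have the same cyclic order as the edges, and the rotation carries each point to the next. Hence $\bar\eta=\frac2m\pi$, and $\cos\bar\alpha=\cos\frac2m\pi$. By \eqref{cosa} and $a<\pi$, we get $m\le5$.

\subsubsection*{Case. $m=2,3$}

The chord angle $\bar\alpha$ is $\frac23\pi$, $\pi$, or $\frac43\pi$. In the last case, $V=\epsilon^3$ has degree $6$, so $f>6$ and $\bar\beta<\frac23\pi$. Therefore $\bar\alpha+\bar\beta<2\pi$ in all cases, and the tiling is a bending by Lemma \ref{timezone}.

\subsubsection*{Case. $m=4$}

The following construction works for any $m$. By Lemma \ref{timezone} and the equal handedness, $\rho$ carries the curved path $BADB'$ to the curved path $BCA'B'$. It has order $ml$. We glue the $ml$ hexagons $\rho^j(P\cup\sigma P)$ cyclically along these paths. The total area is $4\pi$, so by Lemma \ref{cover}, they tile the sphere. In particular, the paths $\rho^j(BADB')$ are simple, and are disjoint except for the poles.

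For $m=4$, we have $a=\frac12\pi$ and $\theta=\pm\frac12\pi$. Then $D=\rho^{\pm l}A$, contradicting the disjointness.

\subsubsection*{Case. $m=5$}

By a {\em zigzag}, we mean a path of three copies of the side $AB$, all of the same handedness as $AB$, such that the two chord angles on its left are $\frac25\pi,\frac85\pi$ in some order. The two orders give two kinds of zigzags, and any two zigzags of the same kind differ by a rotation. The {\em star} of a zigzag consists of its five images under the rotations by multiples of $\frac25\pi$ about its starting point.

We claim that every zigzag ends at the antipode of its starting point, and that every star is an embedded graph. In the tiling constructed in the previous case, let $K$ be the union of $l$ consecutive hexagons. It is a disk of area $\frac45\pi$, bounded by six copies of $AB$, with chord angles
\[
\tfrac25\pi,\ \tfrac25\pi,\ \tfrac85\pi,\ \tfrac25\pi,\ \tfrac25\pi,\ \tfrac85\pi
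\]
in cyclic order. Let $U$ be a corner with chord angle $\frac25\pi$. The two boundary paths from $U$ to the opposite corner are zigzags of the same kind. Therefore a rotation by $\frac25\pi$ about $U$ carries one to the other, and the opposite corner is $-U$. By Lemma \ref{cover}, five rotated copies of $K$ tile the sphere, and the star is embedded. Two adjacent choices of $U$ give the two kinds of zigzags. This proves the claim.

By \eqref{cosa}, we have $\cos a=-\frac1{\sqrt5}$. Therefore $A,B$ are vertices of a regular icosahedron inscribed in the sphere. The inner products between its vertices are $\pm1,\pm\frac1{\sqrt5}$, and we call two vertices {\em far} if their inner product is $-\frac1{\sqrt5}$. The rotation group of the icosahedron acts simply transitively on the $60$ ordered far pairs, and the rotation exchanging $A,B$ preserves the side $AB$. Therefore the images of the side $AB$ are $30$ arcs, one for each far pair.

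The five arcs at a vertex $U$ are permuted by the rotations about $U$. Hence the ten zigzags that start with these arcs consist of arcs among the $30$. They form two stars, and each star contains all the arcs at $U$ and $-U$. The ten middle arcs of these zigzags are distinct, and each joins a vertex far from $U$ to a vertex far from $-U$. The remaining ten arcs join the ends of the diagonals of the two pentagons perpendicular to $U$. Therefore any arc $XY$ with $X\cdot U\ne Y\cdot U$ lies in one embedded star together with all the arcs at $U$.

Suppose two different arcs $UW$ and $XY$ meet at a point other than a common end. Applying the last conclusion at $U$, $W$, $X$, we get
\[
X\cdot U=Y\cdot U=X\cdot W=Y\cdot W.
\]
Then $X-Y$ and $U-W$ are orthogonal, and both $X+Y$ and $U+W$ are orthogonal to these two vectors. Therefore $X+Y=\pm(U+W)$, and
\[
X\cdot U=\tfrac14(X+Y)\cdot(U+W)=\pm\tfrac12\left(1-\tfrac1{\sqrt5}\right).
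\]
This is not an inner product between vertices of the icosahedron.

We conclude that the arcs form a simple graph embedded in the sphere, with $12$ vertices and $30=3\cdot12-6$ edges. Such a graph is a triangulation, so the other ends of two consecutive arcs at $U$ are joined by an arc. However, consecutive arcs differ by a rotation by $\frac25\pi$ about $U$, and their other ends have inner product $\frac15+\frac45\cos\frac25\pi=\frac1{\sqrt5}$. They are not far, a contradiction.
\end{proof}

Propositions \ref{kiteprop}, \ref{bcd}, \ref{nobcd}, \ref{matched}, \ref{aaar}, \ref{rrr} prove the second theorem in the introduction.

\subsection{Straight Tilings That Can Be Bent}
\label{which}

\begin{proposition}\label{list}
Suppose a tiling with a curved side is a bending of a straight tiling whose tile is not a kite or a rhombus. Then the bending is given by Table \ref{bendtable}.
\end{proposition}

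\begin{proof}
The straight tile $\bar P$ has no symmetry. Therefore the straight tiling determines the isometries $\phi_T$ and the gluings, and the bending has the vertices in Table \ref{straight}. For $E_{\sq}1$ and $Q_{\sq}P_6$, the gluings are \eqref{emt} and \eqref{oct}, and give the first two rows of Table \ref{bendtable}.

Now consider the other tilings. The sides of $\bar P$ are shorter than $\pi$, so congruent sides of $P$ correspond to equal sides of $\bar P$. Hence $P$ is not a kite or a rhombus. By Propositions \ref{bcd} and \ref{nobcd}, it is not general either. Therefore $P$ and $\bar P$ are both almost equilateral. This excludes $FQ_{\sq}P_6,E_{\sq}2,F_1E_{\sq}2,F_2E_{\sq}2$.

If $CD$ is curved, then \eqref{b1} holds by Lemma \ref{twisted}. If $AB$ is curved, then the handedness lemma applies. Hence one of \eqref{b1}--\eqref{b4} holds at all vertices.
\begin{itemize}
\item The vertices $\gamma^3\delta,\gamma^6$ violate all four relations. This excludes $RE_{\sq}1$, $S_{36\sq}5$, $S_{36\sq}6$.
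\item In $S_{16\sq}2$, the vertex $\alpha\gamma^2$ violates \eqref{b1} and \eqref{b2}, and $\alpha^4$ violates the other two.
\item In $S_{12\sq}1,S_{16\sq}1,S_{16\sq}3,FS_{16\sq}3$, only \eqref{b2} holds. This gives the last row of Table \ref{bendtable}.
\item In $FE_{\sq}^A1$ and $S_{16\sq}4$, only \eqref{b1} holds. Therefore $DA,AB,BC$ are straight or have the same handedness. Since the $CD$-edges are twisted, the second possibility requires all the tiles to have the same orientation. This gives the third and fourth rows. \qedhere
\end{itemize}
\end{proof}

The main theorem now follows from the second theorem, the straight classification in Table \ref{straight}, Proposition \ref{list}, and the constructions in Sections \ref{construction} and \ref{kite}.

To complete the description of the bendings, it remains to consider an almost equilateral $P$ for which $\bar P$ is a rhombus. We claim that all $CD$-edges are twisted. Up to symmetry, the angle of $\bar P$ at $B,D$ is at least its angle at $A,C$. A matched edge has an end $\delta^2\cdots$. Two adjacent angles of $\bar P$ add up to more than $\pi$, so this end has degree $3$, and is $\alpha\delta^2$ or $\beta\delta^2$. Then \eqref{b1} fails, and one of \eqref{b2}--\eqref{b4} holds. We check the rhombus tilings one by one.
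\begin{itemize}
\item In $Q_{\sq}P_4$ and $C_{\sq}P_{12}$, the vertices are $\alpha^k\gamma^l$ and $\beta^k\delta^l$. A vertex with $\gamma$ violates \eqref{b2} and \eqref{b4}, and a vertex with $\delta$ violates \eqref{b3}.
\item In $E_{\sq}^R1$ and $FE_{\sq}^R1$ with $f>6$, there are at least $f-2$ vertices of degree $3$, and each is $\alpha\delta^2$, $\alpha\beta^2$, or $\beta\gamma\delta$. The vertex $\alpha\delta^2$ occurs and violates \eqref{b2}, and the other two violate both \eqref{b3} and \eqref{b4}. Therefore all are $\alpha\delta^2$, which requires more than $f$ copies of $\delta$.
\item In the cube, two vertices have no $\gamma,\delta$, and they violate \eqref{b4}. Under \eqref{b2}, they are $\alpha^3$ and contain all the $\alpha$. Then $BC$ is glued only to $BC$, which fails at $\beta\delta^2$. The relation \eqref{b3} is symmetric.
\end{itemize}
This proves the claim. Such a bending is therefore given by grouping the rhombi into pairs related by half-turns about their common edges. By the proof of Proposition \ref{rrr}, either it belongs to $\EM$, or $DA,AB,BC$ are straight, or they have the same handedness. The last is possible exactly when all the tiles have the same orientation.

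\end{document}
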